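\documentclass[11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ao}{ao}
\DeclareMathOperator{\AO}{AO}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\indsets}{\mathcal{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
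\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}

\title[Sink Polynomials of Claw-Free Graphs]{Sink Polynomials of Claw-Free Graphs without Long Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The acyclic sink polynomial of a graph counts its acyclic orientations by
number of sinks. Alexandersson and Saud Maia Leite showed that it is
real-rooted for chordal claw-free graphs. We prove that it is real-rooted
for every claw-free graph with no induced cycle of length at least five.
In particular, for every \((3+1)\)-free poset, the sums of elementary
coefficients of fixed length in the chromatic symmetric function are the
coefficients of a real-rooted polynomial. The theorem has a weighted form
that also contains the known ascent refinement for natural unit interval
graphs. None of the forbidden subgraphs can be allowed: the claw gives
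nonreal zeros, and for each \(\ell\geq5\) so does a line graph whose only
hole has length \(\ell\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let \(X_G=\sum_\lambda c_\lambda e_\lambda\) be the chromatic symmetric
function of a graph \(G\), expanded in the elementary basis. A theorem of
R.~P.~Stanley~\cite[Theorem~3.3]{Stanley1995} states that
\begin{equation}\label{eq:stanley}
\sum_{\lambda}c_\lambda t^{\ell(\lambda)}
=\sum_{\mathcal O\in\AO(G)}t^{\sink(\mathcal O)}\eqqcolon S_G^a(t),
\end{equation}
where \(\AO(G)\) is the set of acyclic orientations and
\(\sink(\mathcal O)\) is the number of sinks. We determine which induced
cycles may be allowed in a claw-free graph if this acyclic sink polynomial
is to have only real zeros.

P.~Alexandersson and L.~Saud Maia Leite proved that \(S_G^a(t)\) is
real-rooted when \(G\) is chordal and claw-free~\cite[Theorem~3.1]{AS}.
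For natural unit interval graphs, they proved the same after weighting
ascents by any \(q\geq0\)~\cite[Theorem~5.2]{AS}. They also found a line
graph with an induced \(12\)-cycle and nonreal zeros, and asked which line
graphs give real-rooted polynomials.

The family most studied in connection with \eqref{eq:stanley} consists of the
incomparability graphs of \((3+1)\)-free posets, whose \(e\)-positivity was
proved by T.~Hikita~\cite{Hikita}. Such a graph is chordal only if the poset
is also \((2+2)\)-free. M.~Guay-Paquet~\cite{GuayPaquet} reduced
\(e\)-positivity to that case by taking convex combinations, but convex
combinations do not preserve real-rootedness.

We prove that \(S_G^a(t)\) is real-rooted for every claw-free graph with no
induced cycle of length at least five (Theorem~\ref{thm:main}). This covers
all \((3+1)\)-free posets and the line graphs of all multigraphs with no
cycle of length at least five (Corollaries~\ref{cor:posets}
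and~\ref{cor:line}). The theorem allows an ascent weight at vertices that
are added simplicially, so it contains both theorems of~\cite{AS} quoted
above.

The hypothesis is best possible. For every \(\ell\geq5\), we construct a
line graph whose only hole has length \(\ell\) and whose acyclic sink
polynomial has nonreal zeros (Theorem~\ref{thm:sharp}). Consider the classes
of graphs that are closed under taking induced subgraphs and under adding a
simplicial vertex without creating a claw. The chordal claw-free graphs form
the smallest nonempty such class. Ours is the largest one on which
real-rootedness holds (Corollary~\ref{cor:largest}).

In a chordal graph, the events that pairwise nonadjacent vertices are sinks
are independent. This is why the theorem of M.~Chudnovsky and
P.~Seymour~\cite{ChudnovskySeymour} on independence polynomials applies
in~\cite{AS}, and it already fails for the \(4\)-cycle. We instead cut the
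graph along cliques, using the structure theory of V.~Chv\'atal and
N.~Sbihi~\cite{ChvatalSbihi} and of F.~Maffray and
B.~A.~Reed~\cite{MaffrayReed}. Each piece receives one variable for every
clique along which it is attached, and we prove that the resulting
polynomial is stable. For line graphs, these are the vertex variables of
O.~J.~Heilmann and E.~H.~Lieb~\cite{HeilmannLieb}. Other multivariate forms
of the Chudnovsky--Seymour theorem are due to J.~D.~Leake and
N.~R.~Ryder~\cite{LeakeRyder} and N.~Amini~\cite{Amini}. M.~Dyer, M.~Jerrum,
H.~M\"uller, and K.~Vu\v{s}kovi\'c~\cite{DJMV} used the same decomposition,
with vertex weights passed across the cutsets, to count independent sets.
The new ingredients here are inequalities for the correlations between
sinks inside each piece.

Section~\ref{sec:preliminaries} collects counting identities and stability
criteria. Section~\ref{sec:structure} describes the pieces and their
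attachments. We treat the cobipartite pieces in Section~\ref{sec:atoms} and
one exceptional family in Section~\ref{sec:peculiar}. The main theorem is
proved in Section~\ref{sec:main}, and its sharpness in
Section~\ref{sec:sharp}. Section~\ref{sec:applications} contains
applications and questions.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and, unless called multigraphs, simple. A \defin{claw} is
an induced \(K_{1,3}\). A \defin{hole} is an induced cycle of length at
least four, and it is \defin{long} if its length is at least five. A graph is
\defin{cobipartite} if two cliques cover its vertices. A vertex is
\defin{universal} if it is adjacent to all others, and \defin{simplicial} if
its neighborhood \(N(v)\) is a clique. We put \(N[v]=N(v)\cup\{v\}\). Two
disjoint vertex sets are \defin{complete} to each other if all edges between
them are present, and \defin{anticomplete} if none is. We write
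\(\indsets(G)\) for the family of independent sets and \(\alpha(G)\) for
their maximum size.

Let \(\ao(G)=|\AO(G)|\). For \(I\in\indsets(G)\), exactly \(\ao(G-I)\)
acyclic orientations have a sink at every vertex of \(I\). This gives the
sink-set expansion~\cite[Proposition~2.4]{AS}
\begin{equation}\label{eq:expansion}
S_G^a(t)=\sum_{I\in\indsets(G)}\ao(G-I)(t-1)^{|I|}.
\end{equation}
Since \(\ao(G)=(-1)^{|V(G)|}\chi_G(-1)\)~\cite{Stanley1973}, we have
\(\ao(G)=\ao(G\setminus e)+\ao(G/e)\) for every edge \(e\). For the same
reason, if \(G\) is obtained by gluing \(G'\) and \(G''\) along a clique
\(K\), then
\begin{equation}\label{eq:cliqueSum}
\ao(G)=\ao(G')\ao(G'')/|K|!.
\end{equation}

\begin{example}
In a uniformly random acyclic orientation of \(C_4\), each vertex is a sink
with probability \(4/14\). Two opposite vertices are both sinks with
probability \(1/14\neq(4/14)^2\).
\end{example}

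We shall compute in the algebra \(\mathbb R[x_v:v\in V]/(x_v^2:v\in V)\),
where \(V=V(G)\). For \(W\subseteq V\), put \(x^W=\prod_{v\in W}x_v\) and
\(x_W=\sum_{v\in W}x_v\). Let \(D_W\) be the derivation
\(D_Wx^S=|S\cap W|\,x^S\), and set
\[
Z_G=\sum_{I\in\indsets(G)}(-1)^{|I|}x^I.
\]
The next lemma belongs to the theory of heaps~\cite{CartierFoata,Viennot}.
That the count in (b) does not depend on \(v\) is a theorem of C.~Greene and
T.~Zaslavsky~\cite{GreeneZaslavsky}.

\begin{lemma}\label{lem:heaps}
\textup{(a)} The coefficient of \(x^W\) in \(Z_{G[X]}/Z_G\) is the number of
acyclic orientations of \(G[W]\) with no sink in \(X\).

\textup{(b)} For each vertex \(v\), the number of acyclic orientations whose
only sink is \(v\) equals \(u(G)\coloneqq[x^V](-\log Z_G)\).
\end{lemma}

\begin{proof}
Setting \(t=0\) in \eqref{eq:expansion} for all induced subgraphs gives
\(1/Z_G=\sum_W\ao(G[W])x^W\). Part (a) follows by inclusion--exclusion.
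For (b), apply (a) to \(D_{\{v\}}(-\log Z_G)=x_vZ_{G-N[v]}/Z_G\).
\end{proof}

If \(v\) is universal, then \(u(G)=\ao(G-v)>0\). Now let \(H\) have \(n\)
vertices and \(\alpha(H)\leq2\). Write \(u=u(H)\), and let
\(\gamma=\gamma(H)\) count the acyclic orientations with two sinks. Then
\begin{equation}\label{eq:twoSinks}
\ao(H)=nu+\gamma,\qquad
\ao(H-v)=u+\sum_{w\notin N[v]}\ao(H-v-w).
\end{equation}
For \(X\subseteq V(H)\), we put \(\eta_X=\sum_{v\in X}\ao(H-v)\).

\begin{lemma}\label{lem:twoCliques}
Let \(V(H)=A\sqcup B\sqcup U\), where \(A\) and \(B\) are cliques and the
vertices of \(U\) are universal. Then
\[
|U|\,\gamma\leq|A||B|\,u\qquad\text{and}\qquad
\gamma\ao(H)\leq\eta_A\eta_B.
\]
\end{lemma}

\begin{proof}
Let \(v\in A\). Deleting the edges from \(v\) to \(B\) does not increase
\(\ao\), so \eqref{eq:cliqueSum} gives \((|A|+|U|)\ao(H-v)\leq\ao(H)\).
Summing over \(A\) gives \((|A|+|U|)(|A|u+\gamma)\leq|A|(nu+\gamma)\), which
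is the first inequality. The second follows from
\(\eta_A\eta_B-\gamma\ao(H)=u(|A||B|u-|U|\gamma)\).
\end{proof}

Let \(\HH\) be the open upper half-plane. A polynomial is \defin{stable} if
it does not vanish when all its variables lie in \(\HH\). We use two
published theorems and two standard facts.

\begin{theorem}[Chudnovsky--Seymour~\cite{ChudnovskySeymour},
Engstr\"om~\cite{Engstrom}]\label{thm:CS}
For a claw-free graph \(G\) with vertex weights \(w_v\geq0\), all zeros of
\(\sum_{I\in\indsets(G)}t^{|I|}\prod_{v\in I}w_v\) are real and negative.
\end{theorem}

\begin{theorem}[Br\"and\'en~{\cite[Theorem~5.6]{Branden}}]\label{thm:branden}
A nonzero real multi-affine polynomial \(F\) is stable if and only if
\(\partial_iF\,\partial_jF-F\,\partial_i\partial_jF\) is nonnegative at every
real point, for all \(i\neq j\).
\end{theorem}

\begin{lemma}\label{lem:stable}
\textup{(a)} Let \(P-yR\) be stable, where \(P\neq0\) and \(R\) do not
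involve \(y\). Then \(P\) is stable, and \(\operatorname{Im}(R/P)\geq0\) when
all variables lie in \(\HH\). The inequality is strict unless \(R/P\) is
constant.

\textup{(b)} Let \(\Psi\) be a real quadratic form that is positive on the open
positive orthant and has at most one positive eigenvalue. Then
\(\Psi\notin[0,\infty)\) when all variables lie in \(\HH\).
\end{lemma}

\begin{proof}
(a) Let \(y\to0\) and apply Hurwitz's theorem. If
\(\operatorname{Im}(R/P)<0\) somewhere, then \(y=P/R\in\HH\) gives a zero.
Strictness follows from the open mapping theorem.

(b) Let \(a,b\) be real vectors with \(b\) positive. If \(\Psi(a+ib)\) is
real, then \(a\) and \(b\) are \(\Psi\)-orthogonal. Since \(\Psi(b)>0\), we
have \(\Psi(a)\leq0\), and so \(\Psi(a+ib)=\Psi(a)-\Psi(b)<0\).
\end{proof}

\section{Atoms and ports}\label{sec:structure}

In this section, we show that the pieces left after cutting along cliques
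are cobipartite, apart from two cases that can be handled separately. We
then list the ways in which a cobipartite piece can be attached to the rest
of a claw-free graph.

\subsection{Atoms}

An \defin{atom} is a connected graph that cannot be disconnected by deleting
a clique. An atom \emph{of} \(G\) is an induced subgraph that is an atom.
A noncomplete atom has no simplicial vertex. The following fact is standard.

\begin{lemma}\label{lem:maximalAtom}
Let \(H\) be a maximal atom of \(G\), and let \(D\) be a component of
\(G-H\). The set \(N(D)\) of vertices of \(H\) with a neighbor in \(D\) is a
clique.
\end{lemma}

\begin{proof}
Otherwise, some induced path \(P\) with interior in \(D\) joins two
nonadjacent vertices of \(H\). For every clique \(K\), the graph \(H-K\) is
connected, and each component of \(P-K\) contains an end of \(P\). Thus
\(V(H)\cup V(P)\) induces a larger atom.
\end{proof}

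A graph is \defin{peculiar} if it is built as follows, with indices
modulo three. Partition a complete graph into six nonempty sets \(A_i,B_i\).
For each \(i\), delete at least one edge between \(A_i\) and \(B_{i+1}\). Then
add three nonempty, pairwise anticomplete cliques \(Q_i\), where \(Q_i\) is
anticomplete to \(A_i\cup B_i\) and complete to the other four sets.

An edge is \defin{flat} if it lies in no triangle. To \defin{augment} a flat
edge \(vw\), replace \(v\) and \(w\) by cliques that inherit their other
neighbors, and join these two cliques by any nonempty set of edges. An
\defin{augmentation} of a graph is obtained by augmenting a possibly empty set
of pairwise disjoint flat edges.

\begin{theorem}\label{thm:structure}
Let \(G\) be a connected claw-free graph with \(\alpha(G)\geq3\) and no odd
hole. Then \(G\) is peculiar, or every atom of \(G\) is an augmentation of the
line graph of a bipartite multigraph.
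\end{theorem}

This statement combines published results. By Ben Rebea's lemma
(see \cite{ChvatalSbihi} or \cite[Lemma~1]{DJMV}), \(G\) has no odd antihole,
so it is perfect~\cite{ParthasarathyRavindra}. Each of its atoms is therefore
peculiar or elementary~\cite{ChvatalSbihi}, and the elementary graphs are the
stated augmentations~\cite{MaffrayReed}. Finally, a connected claw-free graph
with no \(5\)-hole that has a peculiar induced subgraph is itself
peculiar~\cite[Lemma~2.1]{GMP}.

\begin{proposition}\label{prop:structure}
Let \(G\) be a connected claw-free graph with no long hole. Then
\(\alpha(G)\leq2\), or \(G\) is peculiar, or every atom of \(G\) is
cobipartite.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:structure}, it suffices to show that a noncomplete atom
\(H\) of \(G\) is cobipartite if it is an augmentation of \(L(\Gamma)\), where
\(\Gamma\) is a connected bipartite multigraph. We may assume that
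\(\Gamma\) has at least three edges. Each augmented flat edge then consists of
the two edges at a vertex of degree two in \(\Gamma\). Call these vertices
special. No two special vertices are adjacent, and the edges at a nonspecial
vertex give a clique of \(H\). A cycle of length at least six in \(\Gamma\)
would give a long hole in \(H\), so there is none.

If \(\Gamma\) has a special cut vertex, then one of its neighbors is a
nonspecial cut vertex. If \(w\) is a nonspecial cut vertex, then some component
of \(\Gamma-w\) has an edge, because \(H\) is not complete. The edges from
\(w\) to that component give a clique that disconnects \(H\). Hence the simple
graph underlying \(\Gamma\) is \(2\)-connected.

Choose a subgraph \(K_{2,s}\) of this simple graph with \(s\geq2\) maximum.
An ear would increase \(s\) or create a cycle of length at least six, so
\(K_{2,s}\) is the whole graph. One of its sides consists of two nonspecial
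vertices, and their two cliques cover \(H\).
\end{proof}

\subsection{Ports}

\begin{definition}
Let \(G\) be claw-free. Given nonempty cliques \(K_1,\dotsc,K_r\), form
\(G^+\) by adding, for each \(j\), a new vertex with neighborhood \(K_j\). The
cliques are a system of \defin{ports} if \(G^+\) is claw-free. Equivalently:
\begin{itemize}
\item[(P1)] if \(v\in K_j\), then \(N(v)\setminus K_j\) is a clique;
\item[(P2)] if \(v\in K_i\cap K_j\) with \(i\neq j\), then
\(N[v]=K_i\cup K_j\) and \(v\) lies in no third port.
\end{itemize}
We attach a variable \(y_j\) to \(K_j\), take one more variable \(z\), and give
each vertex the quadratic monomial
\[
\zeta_v=z^{2-|\{j:\,v\in K_j\}|}\prod_{j:\,v\in K_j}y_j.
\]
\end{definition}

Condition (P1) says that each port is a simplicial clique in the sense
of~\cite{ChudnovskySeymour}. In a line graph, the stars of any set of
nonisolated root vertices form a system of ports.

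\begin{proposition}\label{prop:types}
Let \(H\) be a noncomplete cobipartite atom with a system of ports, and let
\(U\) be its set of universal vertices. Suppose that the following does
\emph{not} hold.
\begin{itemize}
\item[\textup{(I)}] \(V(H)\setminus U\) is partitioned into cliques \(A,B\) such that
\(K\setminus U\in\{A,B\}\) for every port \(K\).
\end{itemize}
Then every port that meets \(U\) shares a nonuniversal vertex with another
port, and one of the following holds.
\begin{itemize}
\item[\textup{(II)}] \(V(H)=A\sqcup B\sqcup C\), where \(A\) and \(B\cup C\) are
cliques and \(A,B\neq\varnothing\). There are variables \(\va,\vb,\xi_v\) among
\(z,y_1,\dotsc,y_r\), not necessarily distinct, with \(\zeta_v=\va\xi_v\) on
\(A\), \(\zeta_v=\vb\xi_v\) on \(B\), and \(\zeta_v=\va\vb\) on \(C\). Every
edge \(vw\) between \(A\) and \(B\) has \(\xi_v=\xi_w\). Moreover, either
\begin{itemize}
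\item[\textup{(a)}] \(C\) is complete to \(A\); or
\item[\textup{(b)}] \(\va=z\), each \(\xi_v\) is \(z\) or one fixed port variable
\(y\), the sets \(A'=\{v\in A:\xi_v=y\}\) and \(A''=A\setminus A'\) are
nonempty, and \(C\) is complete to \(A''\).
\end{itemize}
\item[\textup{(III)}] There is a single port \(K=A'\sqcup B'\). Outside \(K\) there are
disjoint cliques \(X,Y\), where \(X\) is complete to \(A'\) and anticomplete to
\(B'\), and \(Y\) is complete to \(B'\) and anticomplete to \(A'\). Every
nonadjacent pair outside \(K\) has one vertex in \(X\) and one in \(Y\).
\item[\textup{(IV)}] \(H\) is the line graph of a loopless multigraph on
\(\{1,2,3,4\}\), we have \(r\in\{3,4\}\), and \(K_j\) is the set of edges at
\(j\).
\end{itemize}
\end{proposition}

\begin{proof}
Call the components of the complement of \(H-U\) \emph{parts}. Distinct parts
are complete to each other. Each part has a unique partition into two cliques,
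its \emph{sides}. By (P2), two ports that share a nonuniversal vertex share no
universal vertex.

\smallskip\noindent\emph{Case 1: there are at least two parts.}
By (P1), each port \(K\) meets some part. Applying (P1) at a vertex of that
intersection shows that \(K\) meets every other part in a side. Repeating the
argument from a second part shows that \(K\) meets every part in a side.

As (I) fails, some ports \(K,K'\) share a side \(B\). Let \(X\) be the opposite
side. By (P2),
\begin{equation}\label{eq:sharedSide}
K\cup K'=V(H)\setminus X,\qquad K\cap K'=B,\qquad
B\text{ is anticomplete to }X.
\end{equation}
If \(r=2\), then (II)(b) holds with \(A=V(H)\setminus K'\) and
\(C=K'\setminus K\), where \(y\) and \(\vb\) are the variables of \(K\) and
\(K'\).

Let \(r\geq3\). In each part, one side lies in \(K_i\cap K_j\) and the other in
\(K_k\), where \(\{i,j,k\}=\{1,2,3\}\). Label these sides \(ij\) and \(k4\). By
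\eqref{eq:sharedSide}, they are anticomplete, and distinct parts have distinct
labels. We may assume that \(12\) and \(13\) occur. By \eqref{eq:sharedSide},
a universal vertex lies in exactly one of \(K_1,K_2\) and in exactly one of
\(K_1,K_3\). Label it \(14\) if it lies in \(K_1\), and \(23\) otherwise.
If there is a third part, then \eqref{eq:sharedSide} for \(K_2,K_3\) gives
\(U=\varnothing\). If a universal vertex has label \(23\), then
\(K_2\cup K_3=V(H)\), and the label \(14\) does not occur. Thus two vertices
are nonadjacent exactly when their labels are disjoint.

A fourth port avoids the labels \(12,13,23\). It therefore shares the side
\(24\) with \(K_2\), and by \eqref{eq:sharedSide} it consists of all vertices
labeled \(14\), \(24\), or \(34\). There is no fifth port, since the sides
\(12\) and \(34\) would each already lie in two ports. So (IV) holds. For every
\(r\geq2\), each port shares a side with another port.

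\smallskip\noindent\emph{Case 2: there is one part, with sides \(A\) and \(B\).}
Call a port \(K\) \emph{crossing} if \(K\setminus U\notin\{A,B\}\). Such a port
exists, and by (P1) it misses \(U\). We claim that it meets both sides. Suppose
that \(K\subsetneq A\), and let \(N\) be the set of its neighbors in \(B\). By
(P1), \((A\setminus K)\cup U\cup N\) is a clique. It separates \(K\) from
\(B\setminus N\), so \(N=B\). But then the vertices of \(A\setminus K\) are
universal. This proves the claim. Since no vertex of \(A\cup B\) is universal,
\(K\) contains neither side.

Call \(b\in B\setminus K\) \emph{exceptional} for a crossing port \(K\) if it
has a neighbor in \(A\cap K\). By (P1), it is then complete to
\(A\setminus K\). Exceptional vertices of \(A\) are defined symmetrically.

Two crossing ports \(K,K'\) are disjoint. Otherwise we may assume that
\(S=A\cap K\cap K'\) is nonempty. By (P2), each vertex of \(S\) has
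nonneighborhood \(B_0=B\setminus(K\cup K')\), and \(A\setminus S\) is the union
of the nonempty sets \(A\setminus K\subseteq K'\) and
\(A\setminus K'\subseteq K\). A vertex of \(B_0\) is not simplicial, so it has a
neighbor in one of these sets. It is then exceptional for one port, hence for
both, and so it is complete to \(A\setminus S\). Thus \(S\cup B_0\) is a part
smaller than \(A\cup B\), which is impossible.

Next, if there are two crossing ports \(K,K'\), then no vertex is exceptional.
A vertex exceptional for one of them lies in the other; otherwise it would be
exceptional for both, and thus universal. Suppose that \(b\in B\) is exceptional
for \(K\), with a neighbor \(a\in A\cap K\). Then \(b\in K'\). Every vertex of
\(A\setminus(K\cup K')\) is adjacent to \(b\) and so is exceptional for \(K'\).
Hence this set is empty. Since \(a\) is exceptional for \(K'\), symmetry gives
\(B\subseteq K\cup K'\). Now \((A\cap K)\cup(B\cap K')\) is complete to the
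rest of \(A\cup B\), which is impossible.

Suppose that a port contains \(A\). It meets every crossing port, so by (P2) it
is the only port containing \(A\), it contains \(U\), and no vertex of \(B\) is
exceptional. Let \(\va\) be its variable, and put \(\va=z\) if there is no such
port. Define \(\vb\) in the same way from \(B\). If no vertex is exceptional,
then (II)(a) holds with \(C=U\). If only one side, say \(B\), has exceptional
vertices, then (II)(b) holds after we move them from \(B\) into \(C=U\). If
both sides have exceptional vertices, then the crossing port \(K\) is the only
port. In that case (III) holds, with \(X\) and \(Y\) the nonexceptional
vertices of \(A\setminus K\) and \(B\setminus K\).
\end{proof}

\section{Stability for cobipartite atoms}\label{sec:atoms}

In this section, we prove that
\[
F_H=\sum_{I\in\indsets(H)}\frac{\ao(H-I)}{\ao(H)}\prod_{v\in I}(-\zeta_v)
\]
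is stable in cases (II)--(IV) of Proposition~\ref{prop:types}. Case (I) is
treated in Section~\ref{sec:main}. We write \(V=V(H)\), \(n=|V|\), and
\(T=\ao(H)\).

\subsection{A matching expansion}

\begin{proposition}\label{prop:II}
In case \textup{(II)}, the polynomial \(F_H\) is stable.
\end{proposition}

\begin{proof}
We express the coefficients of \(F_H\) as averages over matchings, and use
these to bound the signature of a quadratic form. Put
\begin{align*}
L_A&=\sum_{v\in A}\ao(H-v)\xi_v,&
Q&=\sum_{v\in A,\ w\in B\setminus N(v)}\ao(H-v-w)\xi_v\xi_w,\\
L_B&=\sum_{w\in B}\ao(H-w)\xi_w,&
\delta&=\sum_{v\in A,\ w\in C\setminus N(v)}\ao(H-v-w).
\end{align*}
In case (a), we have \(\delta=0\), and we set \(y=0\). In both cases,
\begin{equation}\label{eq:FII}
TF_H=T-\va L_A-\vb L_B+\va\vb\,(Q+\delta yz-\eta_C).
\end{equation}

Let \(c=|C|\), \(\mu=|A|+c\), and \(\nu=|B|+c\). Apply deletion--contraction
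to the edges between \(A\) and \(B\). Contracting one of them produces a
universal vertex and absorbs the other such edges at its ends. Hence
\(\ao(H)=\sum_M\ao(H_M)\), where \(M\) runs over the matchings between \(A\)
and \(B\), and \(H_M\) is obtained by contracting \(M\) and deleting the other
edges between \(A\) and \(B\). The same expansion holds after vertices are
deleted, with \(M\) required to avoid them.

Write \(k=|M|\). Let \(J_M\) be \(H_M\) without the unmatched vertices of
\(B\). It is cobipartite, has \(\mu\) vertices, and has a universal vertex. We
recover \(H_M\) by gluing a clique of size \(\nu\) to \(J_M\) along \(c+k\)
vertices. Put
\[
\omega_M=u(J_M)\frac{(\nu-1)!}{(c+k)!},\qquad
\phi=\frac{\gamma(J_M)}{u(J_M)}.
\]
In case (a), \(J_M\) is complete and \(\phi=0\). In case (b), all nonadjacent
pairs of \(J_M\) lie between \(A'\) and \(C\). At least \(|A''|\) vertices of
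\(J_M\) are contracted or lie in \(A''\), so Lemma~\ref{lem:twoCliques} gives
\begin{equation}\label{eq:phiBound}
|A''|\,\phi\leq|A'|\,c.
\end{equation}

Give the variables real values. Let \(\xi(A)\) and \(\xi(B)\) be the sums of
the \(\xi_v\) over \(A\) and \(B\). Let \(Y_A\), \(Y_B\), and \(Y_{AB}\) be the
sums of \(\xi_v\), \(\xi_w\), and \(\xi_v\xi_w\) over the edges \(vw\in M\)
with \(v\in A\). Write \(\EE\), or a bar, for the average with weights
\(\omega_M\). By \eqref{eq:cliqueSum}, and by \eqref{eq:twoSinks} for \(J_M\),
the following hold after we divide every orientation count by
\(\sum_M\omega_M\):
\begin{gather*}
T=\nu\,\EE[\mu+\phi],\qquad
\eta_C=\EE[(c+k)(c+\phi)],\qquad
\delta=\EE[(c+k)\phi],\\
L_A=\nu\,\EE[\xi(A)-Y_A+y\phi],\qquad
L_B=\EE[(\mu+\phi)(\xi(B)-Y_B)],\\
Q=\EE\bigl[(\xi(A)-Y_A+y\phi)(\xi(B)-Y_B)-(c+k)Y_{AB}\bigr].
\end{gather*}
In the last line, the product accounts for all pairs in \(A\times B\). The
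second term removes the adjacent pairs, because
\(\ao(H_M-v-w)=(c+k+1)\,\omega_{M\cup\{vw\}}\) for an edge \(vw\) disjoint
from \(M\).

Put \(\rho=L_A/T\). The quantity \(\rho(\mu+\phi)-(\xi(A)-Y_A+y\phi)\) has
mean zero, and therefore
\begin{equation}\label{eq:covariance}
\rho L_B-Q=\EE[(c+k)Y_{AB}]-\Cov\bigl(Y_A+(\rho-y)\phi,\ Y_B\bigr).
\end{equation}
So far we have not used the condition \(\xi_v=\xi_w\) on edges. It gives
\(Y_A=Y_B\eqqcolon Y\), and \(Y^2\leq kY_{AB}\) by the Cauchy--Schwarz
inequality. Hence
\begin{equation}\label{eq:variance}
\EE[(c+k)Y_{AB}]-\Var Y\geq\bar Y^2.
\end{equation}

We claim that there is a constant \(\varepsilon\geq0\) such that, with
\(L=L_B+(\eta_C-\varepsilon)z\), the quadratic form
\[
\Delta=L_AL-T(Q+\delta yz)
\]
is positive semidefinite. In case (a), this follows from
\eqref{eq:covariance} and \eqref{eq:variance} with \(\varepsilon=\eta_C\).

In case (b), let \(\Delta_0(y,z)\) be the form obtained with \(\varepsilon=0\).
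We show that \(\Delta_0\geq0\) when \(z=1\) and \(L_A\geq0\). First let
\(y\geq0\). Apply \eqref{eq:covariance} to the partition
\((A,B\cup C,\varnothing)\), with \(\xi_w=1\) on \(C\). It shows that
\(\Delta_0\) is a positive multiple of
\[
\EE[kY_{AB}-Y_AY_B]+\bar Y_A\bar Y_B,
\]
where the averages refer to that partition. On its edges, \((\xi_v,\xi_w)\) is
\((y,y)\), \((y,1)\), or \((1,1)\). These pairs are similarly ordered, so
\(kY_{AB}\geq Y_AY_B\) by Chebyshev's sum inequality. Thus \(\Delta_0\geq0\).

Now let \(y<0\) and \(\rho\geq0\), and return to the original partition. Here
\(yk\leq Y\leq k\). Equations \eqref{eq:covariance} and \eqref{eq:variance}
give
\begin{align*}
\Delta_0/T
&\geq\bar Y^2+(\rho-y)\bigl(\EE[(c+k)\phi]-\Cov(\phi,Y)\bigr)
 +\rho c\,\EE[c+k]\\
&\geq\bar Y^2+(\rho-y)\bar\phi\,(c+\bar Y)+\rho c\bar k.
\end{align*}
If \(\xi(A)\leq0\), then \(\bar Y+(\rho-y)\bar\phi=\xi(A)-\rho\mu\leq0\). So
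\(\bar Y\leq0\) and \(\bar Y^2+(\rho-y)\bar\phi\bar Y\geq0\), as required. If
\(\xi(A)>0\), then \(|y||A'|<|A''|\), and \eqref{eq:phiBound} gives
\(|y|\bar\phi\leq c\). The lower bound is then at least
\[
\bar Y^2+|y|\bar\phi\,\bar Y+(|y|\bar\phi)^2
+\rho\bar k\,(c-|y|\bar\phi)\geq0.
\]
Since \(A'\neq\varnothing\), we can write
\(\Delta_0=c_1z^2+c_2zL_A+c_3L_A^2\). By homogeneity and continuity, this form
is nonnegative for \(z,L_A\geq0\). Hence \(c_1,c_3\geq0\) and
\(c_2\geq-2\sqrt{c_1c_3}\), and the claim holds with
\(\varepsilon=\max(c_2,0)\).

Finally, consider the form in two further variables
\begin{align*}
\Psi&=(L_A+Ts_1)(L+Ts_2)-\Delta\\
&=T(Ts_1s_2+s_1L+s_2L_A+Q+\delta yz).
\end{align*}
It has at most one positive eigenvalue. On the positive orthant, \(L_A>0\) and
\(\Delta\geq0\) imply \(L\geq0\), so \(\Psi>0\) there. Put \(s_1=-1/\va\) and
\(s_2=-1/\vb\). Since \(\varepsilon=\eta_C\) or \(\va=z\), equation
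\eqref{eq:FII} becomes \(T^2F_H=\va\vb\,(\Psi-T\varepsilon)\).
Lemma~\ref{lem:stable}(b) completes the proof.
\end{proof}

\subsection{A single port}

\begin{proposition}\label{prop:III}
In case \textup{(III)}, the polynomial \(F_H\) is stable.
\end{proposition}

\begin{proof}
Let \(k=|K|\). For \(i=0,1\), let \(\gamma_i\) count the acyclic orientations
with two sinks, exactly \(i\) of which lie in \(K\). By \eqref{eq:twoSinks},
\(TF_H=z^2\Psi(-1/z,y,z)\), where \(y\) is the variable of \(K\) and
\[
\Psi(s,y,z)=us\bigl(k(s+y)+(n-k)(s+z)\bigr)
+\gamma_1(s+y)(s+z)+\gamma_0(s+z)^2.
\]
We prove that \(\tau(H)\coloneqq(n-k)\gamma_1-k\gamma_0\) is nonnegative. Then
\(\Psi\leq0\) on the plane \(k(s+y)+(n-k)(s+z)=0\), so \(\Psi\) has at most one
positive eigenvalue, and Lemma~\ref{lem:stable}(b) applies.

Let \(e_i\) be the sum of \(x_vx_w\) over the nonadjacent pairs with \(i\)
vertices in \(K\). Then \(Z_H=1-x_V+e_1+e_0\), and
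\begin{equation}\label{eq:tau}
\tau(H)=[x^V]\Bigl(D_{V\setminus K}\frac{e_1}{Z_H}-D_K\frac{e_0}{Z_H}\Bigr)
=[x^V]\,\frac{e_1(1-x_K)-e_0x_K}{Z_H^2}.
\end{equation}
Let \(H_1=H[K\cup X\cup Y]\), and obtain \(H_0\) from \(H_1\) by deleting the
edges between \(X\) and \(Y\). For \(H_0\), the numerator in \eqref{eq:tau} is
\[
R=(x_{A'}x_Y+x_{B'}x_X)(1-x_K)-x_Xx_Yx_K.
\]
Coefficientwise, \(e_1\geq x_{A'}x_Y+x_{B'}x_X\) and \(e_0\leq x_Xx_Y\). By
Lemma~\ref{lem:heaps}(a), both \(1/Z_H\) and \((1-x_K)/Z_H\) have nonnegative
coefficients. Hence
\[
\tau(H)\geq[x^V]\,\frac{R}{Z_{H_0}^2}
\Bigl(\frac{Z_{H_0}}{Z_{H_1}}\Bigr)^2\Bigl(\frac{Z_{H_1}}{Z_H}\Bigr)^2.
\]
The last factor has nonnegative coefficients by the same lemma. So does
\(Z_{H_0}/Z_{H_1}=(1-e/Z_{H_0})^{-1}\), where \(e\) is the sum of \(x_vx_w\)
over the deleted edges.

By \eqref{eq:tau}, the coefficient of \(x^W\) in \(R/Z_{H_0}^2\) is
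\(\tau(H_0[W])\) for \(W\subseteq V(H_0)\). Suppose that \(W\) has \(a,b,i,j\)
vertices in \(A',B',X,Y\). If one of \(a+b\), \(a+i\), \(b+j\) is zero, then
\(\tau(H_0[W])=0\). Otherwise, we use the formula
\(\ao(H_0[W])=(a+b)!\,(a+i)!\,(b+j)!/(a!\,b!)\) from \eqref{eq:cliqueSum}. With
\[
\Omega=(a+b-1)!\,(a+i-1)!\,(b+j-1)!/(a!\,b!),
\]
it gives \(\gamma_1=\Omega(a^2j+b^2i)\) and \(\gamma_0=\Omega\,ij(a+b)\) for
\(H_0[W]\). Thus \(\tau(H_0[W])=\Omega(aj-bi)^2\geq0\).
\end{proof}

\subsection{Four root vertices}

\begin{proposition}\label{prop:IV}
In case \textup{(IV)}, the polynomial \(F_H\) is stable.
\end{proposition}

\begin{proof}
Divide all orientation counts by \(T\), so that \(nu+\gamma=1\). If \(r=3\),
put \(y_4=z\). Writing \(ij\) for the class of edges between \(i\) and \(j\),
we have
\[
F_H=1-\sum_{i<j}\eta_{ij}y_iy_j+\gamma\,y_1y_2y_3y_4.
\]
For \(i=1,2,3\), let \((A_i,B_i)\) be \((12,34)\), \((13,24)\), \((14,23)\),
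respectively. Let \(\gamma_i\) count the orientations with sinks in both \(A_i\)
and \(B_i\), and put \(p_i=\eta_{A_i}\eta_{B_i}\). The difference in
Theorem~\ref{thm:branden} for \(y_1,y_2\) is
\[
\eta_{13}\eta_{23}y_3^2+\eta_{14}\eta_{24}y_4^2
+\eta_{12}+\gamma\eta_{34}y_3^2y_4^2+(p_2+p_3-p_1-\gamma)y_3y_4.
\]
By symmetry and the arithmetic--geometric mean inequality, it suffices to prove
\begin{equation}\label{eq:quadrilateral}
|p_2+p_3-p_1-\gamma|\leq2\sqrt{p_2p_3}+2\sqrt{\gamma p_1}.
\end{equation}

Put \(e_i=x_{A_i}x_{B_i}\), so that \(Z_H=1-x_V+e_1+e_2+e_3\). For
\(\{i,j,k\}=\{1,2,3\}\), differentiation gives
\[
D_{A_i}D_{B_i}(-\log Z_H)-D_{V\setminus(A_i\cup B_i)}\frac{e_i}{Z_H}
=\frac{e_i(e_j+e_k)}{Z_H^2}.
\]
Thus \(|A_i||B_i|u-(n-|A_i|-|B_i|)\gamma_i=\Pi_{ij}+\Pi_{ik}\), where
\(\Pi_{ij}=T^{-1}[x^V]\,e_ie_j/Z_H^2\geq0\). Since
\(p_i=(|A_i|u+\gamma_i)(|B_i|u+\gamma_i)\geq\gamma_i^2\), we obtain
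\[
p_i=\gamma_i+C_{ij}+C_{ik},\qquad
C_{ij}\coloneqq u\Pi_{ij}-\gamma_i\gamma_j\geq-\gamma_i\gamma_j\geq-\sqrt{p_ip_j}.
\]
The left-hand side of \eqref{eq:quadrilateral} is therefore
\(2|C_{23}-\gamma_1|\). We have
\(C_{23}\leq p_2-\gamma_2+\gamma_1\gamma_2\leq p_2\), and likewise
\(C_{23}\leq p_3\). Hence \(|C_{23}|\leq\sqrt{p_2p_3}\). Moreover,
\(p_1\geq\gamma_1(1-\gamma+\gamma_1)\), so
\[
\gamma p_1-\gamma_1^2\geq\gamma_1(1-\gamma)(\gamma-\gamma_1)\geq0.
\]
These two bounds prove \eqref{eq:quadrilateral}.
\end{proof}

\section{Peculiar graphs}\label{sec:peculiar}

Let \(G\) be peculiar, with \(n\) vertices. Every independent triple has one
vertex in each \(Q_i\), so \(S_G^a(t)=s_1t+s_2t^2+s_3t^3\). In this section, we
prove that \(s_2^2\geq4s_1s_3\). We write the polynomial as a positive
combination of explicit cubics, and then find a negative number at which all
of them are nonnegative.

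Throughout, \(\{i,j,k\}=\{1,2,3\}\). Put
\begin{gather*}
M_i=A_i\cup B_i,\qquad M=M_1\cup M_2\cup M_3,\\
m_i=|M_i|\geq2,\qquad m=|M|,\qquad d_i=m-m_i\geq4,\qquad n_i=|Q_i|.
\end{gather*}
Call an integer triple \(g\) \defin{admissible} if
\(0\leq g_i\leq\min(n_i,m_j,m_k)\) for each \(i\). For such a triple, set
\[
\rho_i=\frac{n_i-g_i}{d_i},\qquad f_i=\frac{g_i(d_i-1)}{n_i-g_i+1},
\]
and
\begin{align*}
s_2(g)&=\sum_i\bigl(m_i\rho_i+m\rho_j\rho_k+g_i(\rho_j+\rho_k)
 +f_i(1+\rho_j)(1+\rho_k)\bigr),\\
s_3(g)&=m\rho_1\rho_2\rho_3+\sum_ig_i\rho_j\rho_k.
\end{align*}

\begin{lemma}\label{lem:mixture}
The polynomial \(S_G^a(t)\) is a nonnegative linear combination of \(t^2\) and
the polynomials \(nt+s_2(g)t^2+s_3(g)t^3\), with \(g\) admissible.
\end{lemma}

\begin{proof}
Put \(X_i=x_{Q_i}\), and \(\tilde x_v=x_v/((1-X_j)(1-X_k))\) for \(v\in M_i\).
A \emph{descent of type \(i\)} is an ordered nonadjacent pair
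\((a,b)\in A_{i+1}\times B_{i+2}\). Then \(Z_G=(1-\Theta)\prod_i(1-X_i)\),
where
\[
\Theta=\sum_{v\in M}\tilde x_v
-\sum_i(1-X_i)\sum_{(a,b)\text{ of type }i}\tilde x_a\tilde x_b.
\]
The coefficient of \(x^M\) in \((1-\Theta)^{-1}\) is a sum over linear orders of
\(M\) in which some consecutive pairs forming descents are marked. Such pairs
cannot overlap. Summing over the markings therefore gives a factor
\(1-(1-X_i)=X_i\) for each consecutive pair of type \(i\). For
\(-\log(1-\Theta)\), the same holds with cyclic orders.

Fix a cyclic order with \(g_i\) consecutive pairs of type \(i\), so that
\(g_i\leq\min(m_j,m_k)\). It contributes
\(\prod_iX_i^{g_i}(1-X_i)^{-d_i}\) to the coefficient of \(x^M\) in
\(-\log Z_G\). The \(m\) linear orders obtained by cutting it contribute
\[
\Bigl(m+\sum_ig_i\frac{1-X_i}{X_i}\Bigr)
\prod_i\frac{X_i^{g_i}}{(1-X_i)^{d_i+1}}
\]
to the coefficient of \(x^M\) in \(1/Z_G\).

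Now \(s_1=nu(G)\), \(\ao(G)=[x^V]\,1/Z_G\), and \(s_3=[x^V]\,X_1X_2X_3/Z_G\).
To evaluate these, we take the coefficient of \(\prod_iX_i^{n_i}\) and multiply
by \(\prod_in_i!\). If some \(g_i>n_i\), then the cyclic order contributes zero
to \(s_1\) and \(s_3\), and a nonnegative amount to \(\ao(G)\). Otherwise, its
contributions to \(s_1\), \(s_3\), and \(\ao(G)\) are
\(\prod_in_i!\binom{n_i-g_i+d_i-1}{d_i-1}\) times
\[
n,\qquad s_3(g),\qquad
m\prod_i(1+\rho_i)+\sum_i(g_i+f_i)(1+\rho_j)(1+\rho_k).
\]
Since \(n=m+\sum_i(d_i\rho_i+g_i)\), subtracting the first two from the third
leaves \(s_2(g)\).
\end{proof}

\begin{proposition}\label{prop:peculiar}
If \(G\) is peculiar, then \(S_G^a(t)\) is real-rooted.
\end{proposition}

\begin{proof}
We find \(w>0\), independent of \(g\), such that
\(\Phi\coloneqq ws_2(g)-w^2n-s_3(g)\) is nonnegative for every admissible
\(g\). Lemma~\ref{lem:mixture} then gives
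\(s_2\geq ws_1+s_3/w\geq2\sqrt{s_1s_3}\).

Assume that \(m_3\geq m_1,m_2\). Put \(r_i=n_i/d_i\) and
\(h=m_1m_2/(m_1+m_2)\), so that \(g_3/2\leq h\leq m_3\). By the intermediate
value theorem, there is \(w\in(0,\min(r_1,r_2))\) with
\begin{equation}\label{eq:w}
(m+h)\sigma_1\sigma_2=m_3w(1+w),\qquad\text{where }\sigma_i=r_i-w.
\end{equation}
Put \(\epsilon_i=g_i/d_i\), \(p_i=m_i\epsilon_i\), and
\(\xi_i=\rho_i-w=\sigma_i-\epsilon_i\). Expanding gives
\[
\Phi=-m\xi_1\xi_2\xi_3
+\sum_i\bigl(w(1+w)m_i\xi_i-g_i\xi_j\xi_k+wf_i(1+\rho_j)(1+\rho_k)\bigr).
\]
By \eqref{eq:w}, the factor multiplying \(\xi_3\) in this expression is
\[
\Lambda=h\sigma_1\sigma_2+p_1\sigma_2+p_2\sigma_1+m_3\epsilon_1\epsilon_2>0.
\]
Since \(\xi_3=\rho_3-w\) and \(\rho_3\geq0\), we have
\(\Phi\geq\Phi_1+w\Phi_2\), where
\begin{align*}
\Phi_1&=\rho_3\Lambda-g_3\xi_1\xi_2+wf_3(1+\rho_1)(1+\rho_2),\\
\Phi_2&=(1+w)(m_1\xi_1+m_2\xi_2)-\Lambda+f_1(1+\rho_2)+f_2(1+\rho_1).
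\end{align*}

To prove \(\Phi_1\geq0\), we may assume that \(\xi_1\xi_2>0\). If both factors
are positive, then \(\xi_1\xi_2\leq\sigma_1\sigma_2\leq w(1+w)\leq w(1+\rho_1)\).
If both are negative, then \(|\xi_i|\leq\min(\epsilon_i,w)\) and
\(\epsilon_i\leq1\) for \(i=1,2\). In either case, \(\xi_1\xi_2\) is at most
\(\Lambda/h\) and at most \(w(1+\rho_1)(1+\rho_2)\). Hence
\(\Phi_1\geq\xi_1\xi_2(h\rho_3+f_3-g_3)\). Now
\[
(d_3\rho_3+1)(1-\rho_3/2)\leq d_3/2+1\leq d_3-1,
\]
so \(f_3\geq g_3(1-\rho_3/2)\). Together with \(h\geq g_3/2\), this gives
\(\Phi_1\geq0\).

Substituting for \(\xi_i\) and \(\Lambda\), we get
\begin{align*}
\Phi_2={}&(1+w)(m_1\sigma_1+m_2\sigma_2)-h\sigma_1\sigma_2\\
&-(p_1-f_1)(1+\rho_2)-(p_2-f_2)(1+\rho_1)-m\epsilon_1\epsilon_2.
\end{align*}
From \(g_1\leq m_2\), \(g_2\leq m_1\), and \(d_1,d_2\geq m_1+m_2\), we obtain
\[
p_i\leq h,\qquad f_i\geq p_i/r_i\quad(i=1,2),\qquad
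m\epsilon_1\epsilon_2\leq(d_1+d_2)\epsilon_1\epsilon_2\leq p_1+p_2.
\]
The inequalities \(2-1/r\leq r\) and \(1-1/r\leq r/4\) for \(r>0\) give
\[
(p_1-f_1)(1+\rho_2)+p_1
\leq p_1\Bigl(2-\frac1{r_1}+\rho_2\Bigl(1-\frac1{r_1}\Bigr)\Bigr)
\leq h\Bigl(r_1+\frac{r_1r_2}{4}\Bigr),
\]
and the same holds with the indices \(1\) and \(2\) exchanged. Put
\(\sigma=\sqrt{\sigma_1\sigma_2}\). The Cauchy--Schwarz inequality gives
\(m_1\sigma_1+m_2\sigma_2\geq h(\sigma_1+\sigma_2+2\sigma)\). Using
\(r_i=w+\sigma_i\) and \(\sigma_1+\sigma_2\geq2\sigma\), we conclude that
\begin{align*}
\Phi_2/h&\geq(1+w)(\sigma_1+\sigma_2+2\sigma)-\sigma^2-r_1-r_2-\tfrac12r_1r_2\\
&\geq(2+3w)\sigma-\tfrac32\sigma^2-2w-\tfrac12w^2.
\end{align*}
Let \(v=\sqrt{w(1+w)}\). By \eqref{eq:w}, we have
\(v/2\leq\sigma\leq v\leq w+\frac12\). The last expression increases with
\(\sigma\) on this interval, so \(8\Phi_2/h\geq(8+12w)v-w(19+7w)\). This is
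positive, because
\[
(8+12w)^2(1+w)-w(19+7w)^2=64-105w+70w^2+95w^3
\]
and \(105^2<4\cdot64\cdot70\).
\end{proof}

\section{Claw-free graphs without long holes}\label{sec:main}

In this section, we glue the atoms together and prove the main theorem. Let
\(G\) be a graph on \([n]\). Choose \(0\leq n_0\leq n\) such that the smaller
neighbors of each \(j>n_0\) form a clique, and call these \(j\) the
\defin{added} vertices. Let \(\asc(\mathcal O)\) count the arcs \(i\to j\) for
which \(i<j\) and \(j\) is added, and put
\[
S_G^a(t;q)=\sum_{\mathcal O\in\AO(G)}q^{\asc(\mathcal O)}t^{\sink(\mathcal O)}.
\]
The choice \(n_0=n\) is always allowed and gives \(S_G^a(t)\). For a natural
unit interval graph, we may take \(n_0=0\), which gives the ascent refinement
of J.~Shareshian and M.~L.~Wachs~\cite{ShareshianWachs}.

\begin{theorem}\label{thm:main}
Let \(G\) be a claw-free graph with no induced cycle of length at least five.
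Then \(S_G^a(t)\) has only real nonpositive zeros. The same holds for
\(S_G^a(t;q)\), for every \(n_0\) as above and every real \(q\geq0\).
\end{theorem}

\subsection{Sink probabilities}

Fix \(q>0\), and choose an acyclic orientation with probability proportional to
\(q^{\asc}\). Let \(\pi_G(I)\) be the probability that every vertex of \(I\) is
a sink, and let \(G_0\) be the subgraph induced by \([n_0]\). Induced subgraphs
inherit the vertex order and the set of added vertices.

We insert the added vertices as in~\cite[Proposition~3.4 and Theorem~5.2]{AS}.
If \(j\) has \(d\) smaller neighbors, then every acyclic orientation on
\([j-1]\) has \(d+1\) acyclic extensions, of weights \(1,q,\dotsc,q^d\). In the
last one, \(j\) is a sink and its neighbors are not. The others leave the sink
set unchanged. Put \(p_j=q^d/(1+q+\dotsb+q^d)\), and \(p_v=1\) for
\(v\leq n_0\). An independent set \(I\) contains at most one smaller neighbor
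of \(j\), so
\begin{equation}\label{eq:insertion}
\pi_G(I)=\frac{\ao(G_0-I)}{\ao(G_0)}
\prod_{v\in I}\Bigl(p_v\prod_{\substack{j\in N(v)\\ j>\max(v,n_0)}}(1-p_j)\Bigr)>0.
\end{equation}
Suppose that \(G\) is obtained by gluing \(G'\) and \(G''\) along a clique
\(K\) of \(G_0\). Then \eqref{eq:cliqueSum} and \eqref{eq:insertion} give
\begin{equation}\label{eq:gluing}
\pi_G(I)=|K|^{|I\cap K|}\,\pi_{G'}(I\cap V(G'))\,\pi_{G''}(I\cap V(G'')).
\end{equation}
A noncomplete atom \(H\) has no simplicial vertex, so it lies in \(G_0\). Put
\(\kappa_H(J)=\pi_H(J)/\prod_{v\in J}\pi_H(v)\). Induction on clique cutsets of
\(G_0\) using \eqref{eq:gluing}, followed by \eqref{eq:insertion}, gives
\begin{equation}\label{eq:product}
\pi_G(I)=\prod_{v\in I}\pi_G(v)\prod_H\kappa_H(I\cap V(H)),
\end{equation}
where \(H\) runs over the noncomplete maximal atoms of \(G\).

\subsection{Gluing stable polynomials}

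We first add ports to Theorem~\ref{thm:CS}. The proof adapts the recursion on
simplicial cliques from~\cite{ChudnovskySeymour}.

\begin{lemma}\label{lem:weightedPorts}
Let \(G\) be claw-free, with a system of ports and vertex weights
\(w_v\geq0\). Then
\(E_G=\sum_{I\in\indsets(G)}\prod_{v\in I}(-w_v\zeta_v)\) is stable.
\end{lemma}

\begin{proof}
A product of two numbers in \(\HH\) does not lie in \([0,\infty)\). If there
are no ports, the claim is therefore Theorem~\ref{thm:CS}. Otherwise, we induct
on the number of vertices, restricting ports to induced subgraphs. Let \(K\) be
a port, with variable \(y\).

Suppose that \(|K|\geq2\). Then \(E_G=P-y\sum_{v\in K}R_v\), where
\(P=E_{G-K}\) and \(P-yR_v=E_{G-(K\setminus\{v\})}\). By induction and
Lemma~\ref{lem:stable}(a), \(P\neq0\) and \(\sum_vR_v/P-1/y\in\HH\) when all
variables lie in \(\HH\). Hence \(E_G\neq0\).

Suppose that \(K=\{v\}\), and write \(\zeta_v=yy'\). Either \(y'=z\), or \(y'\)
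belongs to a second port, which equals \(N[v]\). In \(G-v\), use \(N(v)\) as a
new port in the first case, and in place of the second port in the other case;
omit it if it is empty. Then \(E_G=(1-w_vyy')E_{G-v}\), where the variable of
\(N(v)\) is set equal to \(-1/(w_vy-1/y')\in\HH\). The claim follows by
induction.
\end{proof}

\begin{proposition}\label{prop:stable}
Let \(G\) be a claw-free graph all of whose atoms are cobipartite. For every
system of ports, the polynomial
\[
F_G=\sum_{I\in\indsets(G)}\pi_G(I)\prod_{v\in I}(-\zeta_v)
\]
is stable.
\end{proposition}

\begin{proof}
We induct on the number of vertices, and may assume that \(G\) is connected.
A noncomplete maximal atom \(H\) of \(G\) is also a maximal atom of \(G^+\).
Let \(D_1,\dotsc,D_s\) be the components of \(G^+-H\), and put \(K_j=N(D_j)\).
By Lemma~\ref{lem:maximalAtom} and the claw-freeness of \(G^+\), these cliques
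form a system of ports of \(H\). Let \(G_j\) be the subgraph of \(G\) induced
by its vertices in \(K_j\cup D_j\). We need the following observation.
\begin{itemize}
\item[(\(*\))] If \(d\in D_j\) has a neighbor in \(K_j\), then every
nonneighbor of \(d\) in \(K_j\) is universal in \(H\).
\end{itemize}
Indeed, let \(K'=K_j\cap N(d)\), and suppose that \(K''=K_j\setminus K'\) is
nonempty. Let \(N\) be the set of vertices of \(H-K_j\) with a neighbor in
\(K'\). There is no claw centered in \(K'\), so \(N\) is complete to \(K''\).
By (P1), \(N\cup K''\) is then a clique. It separates \(K'\) from the rest of
\(H\), so \(V(H)=K_j\cup N\). This proves (\(*\)).

\smallskip\noindent\emph{Case 1: some noncomplete maximal atom \(H\) does not
satisfy \textup{(I)}.}
We claim that each \(d\in D_j\) is complete or anticomplete to \(K_j\).
Otherwise, by (\(*\)), it has a universal nonneighbor \(x\in K_j\). By
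Proposition~\ref{prop:types}, \(K_j\) shares a nonuniversal vertex \(v\) with
another port \(K_i\), and \(x\notin K_i\) by (P2). Then \(v\) is the center of
a claw whose leaves are \(d\), \(x\), and a vertex of \(D_i\). This proves the
claim, so the vertices of \(K_j\) are interchangeable in \(G_j\).

Each \(v\in K_j\) has a neighbor in \(H-K_j\), so its neighbors in \(D_j\) form
a clique. Hence \(K_j\), together with the ports of \(G\) whose new vertices
lie in \(D_j\), is a system of ports of \(G_j\). Write \(F_{G_j}=P_j-yR_j\),
where \(y\) is the variable of \(K_j\). We sum \eqref{eq:gluing} over the
independent sets with a given intersection \(J\) with \(H\). The part in
\(G_j\) contributes \(P_j\) if \(J\) misses \(K_j\). If \(J\cap K_j=\{v\}\), it
contributes \(R_j\), which includes one of the two variables of \(\zeta_v\).
Thus
\[
F_G=F_H\Bigl(z;\frac{R_1}{P_1},\dotsc,\frac{R_s}{P_s}\Bigr)\prod_{j=1}^sP_j,
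\]
where \(R_j/P_j\) is substituted for the variable of \(K_j\).

Each \(G_j\) is smaller than \(G\). Moreover, \(R_j/P_j\) is not constant,
since \(R_j\neq0\) has no constant term while \(P_j\) has constant term one.
By induction and Lemma~\ref{lem:stable}(a), \(P_j\neq0\) and \(R_j/P_j\in\HH\)
when all variables lie in \(\HH\). Propositions~\ref{prop:II}--\ref{prop:IV}
now show that \(F_G\) is stable.

\smallskip\noindent\emph{Case 2: every noncomplete maximal atom \(H\) satisfies
\textup{(I)}.}
For each \(H\), fix cliques \(A,B\) as in (I). By (\(*\)), every vertex of
\(G^+\) outside \(A\cup B\) is complete or anticomplete to \(A\), and likewise
to \(B\). In particular, \(\zeta_v\) is constant on \(A\) and on \(B\). Each
vertex of \(A\) has both a neighbor and a nonneighbor in \(B\), and conversely.

The sets \(A\cup B\) of distinct atoms are disjoint. Suppose that \(H'\) is
another one, with cliques \(A',B'\), and that \(v\in A\cap A'\). Since \(H'\) is
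an atom not contained in \(H\), we have \(V(H')\subseteq K_j\cup D_j\) for some
\(j\). Then \(A\subseteq K_j\), and \(B\) is disjoint from \(H'\). Choose a
neighbor \(b'\in B'\) of \(v\), and a nonneighbor \(a'\in A'\) of \(b'\). The
vertex \(a'\) has the same neighbors in \(B\) as \(v\). It is therefore neither
in \(D_j\) nor universal in \(H\), so \(a'\in A\). But then
\(b'\notin A\cup B\) is adjacent to \(v\) and not to \(a'\), a contradiction.

By \eqref{eq:product}, the pair \((A,B)\) thus enters \(F_G\) only through
\begin{gather*}
w_A=\sum_{v\in A}\pi_G(v),\qquad w_B=\sum_{v'\in B}\pi_G(v'),\\
w_{AB}=\sum_{v\in A,\ v'\in B\setminus N(v)}
 \pi_G(v)\pi_G(v')\kappa_H(\{v,v'\}).
\end{gather*}
The vertices of \(A\) are interchangeable in each \(G_j\) containing them. So
\eqref{eq:gluing} shows that \(\pi_G(v)/\pi_H(v)\) is constant on \(A\), and
likewise on \(B\). Lemma~\ref{lem:twoCliques} now gives \(w_{AB}\leq w_Aw_B\).

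Choose \(a\in A\), with a neighbor \(b_1\) and a nonneighbor \(b_0\) in \(B\).
Set
\[
w_a=w_A,\qquad w_{b_0}=w_{AB}/w_A,\qquad w_{b_1}=w_B-w_{b_0}\geq0,
\]
and give weight zero to the rest of \(A\cup B\). These product weights have the
same three totals. Do this for every \(H\), and put \(w_v=\pi_G(v)\) at all
remaining vertices. Then \(F_G=E_G\), which is stable by
Lemma~\ref{lem:weightedPorts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial is nonzero, has nonnegative coefficients, and is multiplicative
over components. It suffices to prove that its zeros are real when \(G\) is
nonempty and connected. By continuity, we may assume that \(q>0\). We use
Proposition~\ref{prop:structure}.

If \(\alpha(G)\leq2\), then the polynomial has degree at most two and vanishes
at zero. If \(G\) is peculiar, then it has no simplicial vertex and hence no
added vertex, so Proposition~\ref{prop:peculiar} applies. Otherwise, apply
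Proposition~\ref{prop:stable} with no ports. Expanding
\(t^{\sink(\mathcal O)}\) as in \eqref{eq:expansion} gives
\[
F_G(z)=S_G^a(1-z^2;q)\big/S_G^a(1;q).
\]
Every nonreal number equals \(1-z^2\) for some \(z\in\HH\), so no zero is
nonreal.
\end{proof}

\section{Long holes}\label{sec:sharp}

In this section, we show that no further hole length can be allowed in
Theorem~\ref{thm:main}. Take a cycle \(v_0,\dotsc,v_{\ell-1}\) with
\(\ell\geq4\), attach \(k_i\geq0\) pendant edges at \(v_i\), and let \(G\) be the
line graph. Its only hole has length \(\ell\). We have
\(\ao(C_\ell)=2^\ell-2\), and \(\ao(C_\ell-I)=2^{\ell-2|I|}\) for nonempty
independent \(I\). Put \(x_i=2+k_it\). By \eqref{eq:expansion} and
\eqref{eq:gluing}, \(S_G^a(t)\) is a positive multiple of
\begin{equation}\label{eq:cycle}
\sum_{M}(t-1)^{|M|}\prod_{v_i\notin V(M)}x_i-2^{1-\ell}\prod_ix_i,
\end{equation}
where \(M\) runs over the matchings of the root cycle. This is a special case
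of the unicyclic formula in~\cite[Theorem~3.19]{AS}.

\begin{example}
For \(\ell=4\) and \(k_0=\dotsb=k_3=1\), we obtain the real-rooted polynomial
\(S_G^a(t)=2t(t+8)(7t^2+32t+24)\).
\end{example}

\begin{theorem}\label{thm:sharp}
For every \(\ell\geq5\), there is a line graph \(G\) with exactly one hole, of
length \(\ell\), such that \(S_G^a(t)\) has nonreal zeros.
\end{theorem}

\begin{proof}
Take \(k_i=0\) for \(i\geq4\), and suppose that \eqref{eq:cycle} is real-rooted
for all \(k_0,\dotsc,k_3\). We use the fact that a nonzero limit of real-rooted
polynomials is real-rooted. First divide by \(k_0t\) and let
\(k_0\to\infty\). Then fix real numbers \(\kappa_1,\kappa_2,\kappa_3>0\), put
\(k_i=\lfloor\kappa_iN\rfloor\) and \(t=\tau/N\), and let \(N\to\infty\).

Write \(b=\ell-3\geq2\). On a path with \(j\) vertices, the sum of
\((-1)^{|M|}2^{j-2|M|}\) over all matchings equals \(j+1\). The limit is
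therefore
\[
(x_1x_2-1)(bx_3-b+1)-bx_1-\tfrac18x_1x_2x_3,
\qquad x_i=2+\kappa_i\tau.
\]
Put \(\rho=(b-1)/(b-\frac18)\), which lies in \((0,1)\). Choose \(\kappa_1=2\)
and \(\kappa_3=2-\rho\). In the variable \(\sigma=1+\tau\), the limit becomes
\[
-\frac{\rho}{8}-b(2+\kappa_3)\sigma
+2\Bigl(b-\frac18\Bigr)\kappa_3\,\sigma^2(2-\kappa_2+\kappa_2\sigma).
\]
A real-rooted polynomial \(\sum_ic_i\sigma^i\) with \(c_0\neq0\) satisfies
\(c_1^2\geq2c_0c_2\), since the squares of its reciprocal zeros have
nonnegative sum. Here \(c_0<0\) and \(c_1\) are fixed, while
\(c_2\to-\infty\) as \(\kappa_2\to\infty\). This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:largest}
Let \(\mathcal C\) be a class of graphs closed under taking induced subgraphs,
and under adding a simplicial vertex whenever the result is claw-free. Then
\(S_G^a(t)\) is real-rooted for all \(G\in\mathcal C\) if and only if no graph
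in \(\mathcal C\) has a claw or a long hole.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, note that
\(S_{K_{1,3}}^a(t)=t(t^2+3t+4)\) has nonreal zeros. If \(\mathcal C\) contains
\(C_\ell\) with \(\ell\geq5\), then it contains the graph from
Theorem~\ref{thm:sharp}, because adding a pendant edge to the root graph adds
a simplicial vertex to its line graph.
\end{proof}

\section{Symmetric-function and line-graph applications}\label{sec:applications}

We return to the two families mentioned in the introduction.

\begin{corollary}\label{cor:posets}
Let \(G\) be the incomparability graph of a \((3+1)\)-free poset, and write
\(X_G=\sum_\lambda c_\lambda e_\lambda\). Then
\(\sum_\lambda c_\lambda t^{\ell(\lambda)}\) is real-rooted. In particular, the
sums \(\sum_{\ell(\lambda)=k}c_\lambda\) are log-concave and unimodal in \(k\).
\end{corollary}

\begin{proof}
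The graph is claw-free, and incomparability graphs have no long
holes~\cite{Gallai}. Apply Theorem~\ref{thm:main}, equation
\eqref{eq:stanley}, and Newton's inequalities.
\end{proof}

\begin{corollary}\label{cor:line}
If a loopless multigraph \(\Gamma\) has no cycle of length at least five, then
\(S_{L(\Gamma)}^a(t)\) is real-rooted.
\end{corollary}

\begin{proof}
A line graph has no claw, and each of its holes comes from a cycle of the same
length in the root.
\end{proof}

\begin{remark}
The graphs in Theorem~\ref{thm:sharp} are proper circular arc graphs, which
A.~Vailaya~\cite{Vailaya} proved to be \(e\)-positive. Thus
Corollary~\ref{cor:posets} does not extend to all \(e\)-positive claw-free
graphs.
\end{remark}

\subsection*{Further questions}

Corollary~\ref{cor:largest} classifies classes of graphs, not individual
graphs. For example, every cycle has a real-rooted acyclic sink
polynomial~\cite[Proposition~3.21]{AS}. Corollary~\ref{cor:line} and
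Theorem~\ref{thm:sharp} therefore answer the question on line graphs
in~\cite[Question~3.23]{AS} only in part. In addition, Theorem~\ref{thm:main}
weights only the ascents that end at added vertices. We do not know the answer
to the following.

\begin{question}
Let \(G\) be the incomparability graph of a \((3+1)\)-free poset, labeled by a
linear extension. If every arc from a smaller to a larger label has weight
\(q\geq0\), is the weighted acyclic sink polynomial real-rooted?
\end{question}

\end{document}
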